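# Holographic non-Gaussianities at arbitrary sound speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum conformal perturbation theory for the holographic dual of $P(X,\phi)$ inflation to all orders in the derivative couplings. The existing holographic bispectrum is of first order in these couplings and requires $c_s\simeq1$. Our results hold for any sound speed and any number of external legs, at tree level in the decoupling limit. For flows with an analytic beta function, we prove that the conformal perturbation series is Borel summable at finite anomalous dimension $\lambda$. Its sum is the exact wavefunction coefficient at every scale, including the red tilted region. The three-point series generically has zero radius of convergence, so a summation method is needed. For small $\lambda$ we obtain a residue formula for CFT correlators with any number of soft legs, and we evaluate the sum with an error bound uniform along the flow.

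## 1 Introduction

The dS/CFT correspondence identifies the late-time wavefunction of de Sitter space with the partition function of a three-dimensional conformal field theory [2,3]. Inflation then becomes a renormalization group flow, generated by an operator of dimension $3-\lambda$ [2,4]. One may ask how much of inflation can be recovered from correlators at the UV fixed point.

Models with a small sound speed are a demanding test. They produce large non-Gaussianities, and their fluctuations propagate very differently from those at the fixed point, where $c_s=1$. Earlier work falls into three groups.

1. For a canonical inflaton, Bzowski, McFadden and Skenderis [5] kept the leading power of $\lambda$ at each order of conformal perturbation theory and summed the result. McFadden [6] extended the power spectrum to second order in slow roll.
2. Isono, Noumi, Shiu, Wong and Zhou [1] included derivative couplings to first order and obtained the bispectrum for $c_s\simeq1$. They left $c_s\ll1$ as an open problem. The soft-leg construction of [7] also assumes weakly broken conformal symmetry.
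3. Correlators at small $c_s$ are known from bulk computations [8–11] and the boostless bootstrap [12]. These methods do not start from a conformal fixed point.

In this paper we solve the problem left in [1], for all $N$-point functions. We also determine the meaning of the perturbation series when its coefficients are kept exactly in $\lambda$. To our knowledge this has not been done even for a canonical inflaton. Borel methods have been applied to other cosmological and holographic expansions [13]. As in [1], we define the UV CFT by tree-level Witten diagrams and neglect metric fluctuations.

Sec. 2 sets up the dictionary and the models. In Sec. 3 we find every coefficient of the UV expansion at leading order in $\lambda$, to all orders in the derivative couplings (Theorem 1).

Sec. 4 contains our main result: the full series is Borel summable, and its sum is the wavefunction at all scales (Theorem 2). We then evaluate the sum for small $\lambda$ (Theorem 3) and compare it with inflationary results. The proofs are in the appendices.

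## 2 Holographic description of general single-field inflation

### 2.1 Relevant deformation and dictionary

Let $Z[J]=\langle e^{-\int JO}\rangle_{\rm CFT}$, where $O$ has dimension $3-\lambda$, and deform the CFT by a constant source $\bar\phi$. A Weyl transformation moves the curvature perturbation from the metric $e^{2\zeta}\delta_{ij}$ into the source:
$$\Psi[\zeta]=Z[\bar\phi e^{\lambda\zeta}].\tag{2.1}$$
This is the integrated form of the Ward identity used in [1].

Let $\psi_N$ be the $N$-th functional derivative of $\ln\Psi$, with the momentum delta function removed. Write $\mathbf k_I=\sum_{i\in I}\mathbf k_i$ and $k=\sum_ik_i$. We assume $\mathbf k_I\ne0$ for every nonempty proper subset $I$. Conformal perturbation theory is the formal series
$$\psi_N\sim\lambda^N\sum_{n\ge2}(-\bar\phi)^n\sum_{\pi}\frac{\big\langle\prod_{I\in\pi}O(\mathbf k_I)\,O(\mathbf 0)^{n-|\pi|}\big\rangle'_{\rm CFT}}{(n-|\pi|)!}.\tag{2.2}$$
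The correlators are connected, and $\pi$ runs over partitions of $\{1,\dots,N\}$ with $2\le|\pi|\le n$ blocks. The spectra are
$$\langle\zeta\zeta\rangle'=\frac1{-2\,{\rm Re}\,\psi_2},\qquad\langle\zeta\zeta\zeta\rangle'=\frac{2\,{\rm Re}\,\psi_3}{\prod_i[-2\,{\rm Re}\,\psi_2(k_i)]}.\tag{2.3}$$

### 2.2 Inflationary models

Set $H=1$ and write
$$P(X,\phi)=\Lambda^4\Big[p(\xi,g)-\frac{v(g)}\lambda\Big],\qquad\xi=\frac X{\Lambda^4},\qquad g=\frac{\lambda\phi}{\Lambda^2}.$$
A flow $\dot g=\beta(g)=-\lambda B(g)$ has $\xi=B^2/2$. It solves the field equation if
$$v'=3Bp_\xi-\lambda\frac d{dg}\big(2\xi p_\xi-p\big).\tag{2.4}$$
We specify a model by the pair $(p,B)$ and define $v$ by (2.4). We assume:

- $B$ is real analytic on $[0,1]$ and positive on $(0,1)$, with $B(0)=B(1)=0$ and $B'(0)=1$.
- $p$ is real analytic near the curve $\xi=B(g)^2/2$, $0\le g\le1$, and $p_\xi(0,0)=1$.
- On this curve $p_\xi>0$ and $\sigma:=p_\xi+2\xi p_{\xi\xi}>0$.

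The last condition excludes ghosts and gradient instabilities. The sound speed $c_s^2=p_\xi/\sigma$ can be arbitrarily small, and $P_{X\phi}\neq0$ is allowed.

The model of [1] prescribes the potential instead. It has
$$v'=(3-\lambda)g(1-g),\qquad p=\xi+\sum_{m\ge2}\alpha_m\Lambda^{4(m-1)}\xi^m,\qquad\Lambda^2=\frac{(3-\lambda)\lambda^2}{g_3}.\tag{2.5}$$
The restriction $\alpha_m\lambda^{4(m-1)}\ll1$ imposed there says that $p\simeq\xi$. Appendix C treats (2.5) without this restriction.

Define the running coupling by $w\,dg/dw=B(g)$ and $g(w)=w+O(w^2)$. It is holomorphic near $w=0$, with inverse
$$w(g)=g\exp\int_0^g\Big(\frac1{B(s)}-\frac1s\Big)ds.$$
Along the flow we use the notation
$$b(w)=B(g(w)),\qquad D=\lambda w\frac d{dw},\qquad M_n=\xi^n\partial_\xi^np,\qquad\Sigma=M_1+2M_2.$$

### 2.3 The UV CFT and the exact wavefunction

We rotate conformal time as $\eta=iz$. Then
$$\ln\Psi=\int d^3x\,\frac{dz}{z^4}\,P,\qquad X=\tfrac12z^2(\partial\phi)^2,$$
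evaluated on shell, where $(\partial\phi)^2=\phi'^2+(\nabla\phi)^2$. We will compare two objects built from this action.

**The CFT data.** Following [1], solve the field equation as a formal power series in $J$, the coefficient of $z^\lambda$. Components with nonzero momentum decay at large $z$, and zero-momentum components are pure powers $z^{n\lambda}$. The one-point function $-\delta\ln Z/\delta J$ is $3-2\lambda$ times the coefficient of $z^{3-\lambda}$. We assume $3/\lambda\notin\mathbb N$, so that these powers do not resonate. By scale invariance, (2.2) takes the form
$$\psi_N\sim\Lambda^4k^3\sum_{n\ge2}A_nu^n,\qquad u=\frac{\lambda\bar\phi\,k^{-\lambda}}{\Lambda^2}.\tag{2.6}$$
Each $A_n$ is a finite combination of $n$-point functions of the undeformed CFT.

**The wavefunction on the rolling background.** In units $k=1$, write $\phi=\Lambda^2g(w)/\lambda$ with $w=uz^\lambda e^{\lambda\zeta(z,\mathbf x)}$. Then
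$$\xi=\tfrac12b(w)^2\big[1+2z\zeta'+z^2(\partial\zeta)^2\big].$$
Eq. (2.4) says that $\mathcal E=2M_1-p+v/\lambda$ obeys $D\mathcal E=6M_1$. Expanding $P$ in $\xi$ therefore gives $z^{-4}P/\Lambda^4=L+\partial_z[\mathcal E(w)/3z^3]$, with
$$L=\frac{M_1(w)}{z^2}(\partial\zeta)^2+\sum_{n\ge2}\frac{M_n(w)}{n!\,z^4}\big[2z\zeta'+z^2(\partial\zeta)^2\big]^n.\tag{2.7}$$
This is the Goldstone Lagrangian of [10]. The Bunch–Davies wavefunction coefficient is
$$\psi_N=\Lambda^4k^3F_N(u),$$
where $F_N$ is the sum of tree diagrams of (2.7), with power divergences at $z=0$ dropped. In real time, those divergences and the total derivative only change the phase of $\Psi$. No expansion in $u$ or $\lambda$ enters the definition of $F_N$.

Since $(-\eta)^\lambda=e^{-i\pi\lambda/2}z^\lambda$, a real inflaton background lies on the *physical ray* $\arg u=-\pi\lambda/2$.

Constants in the estimates below may depend on the model, on $N$ and on the momentum configuration $\mathbf k_i/k$.

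## 3 The UV expansion

### 3.1 Correlators with any number of soft legs

Let $\mathcal F_N(g)$ be the sum of tree diagrams of (2.7) with each $M_n$ frozen at its value at coupling $g$.

**Theorem 1.** *For fixed $n\ge N\ge2$ and $\lambda\to0$,*
$$\big\langle O(\mathbf k_1)\cdots O(\mathbf k_N)O(\mathbf 0)^{n-N}\big\rangle'_{\rm CFT}=(-1)^n(n-N)!\,\frac{\lambda^{n-N}k^{3-n\lambda}}{\Lambda^{2n-4}}\left[\mathop{\rm Res}_{g=0}\frac{\mathcal F_N(g)}{B(g)\,w(g)^n}+O(\lambda)\right].\tag{3.1}$$
*The same residue gives $A_n$ up to $O(\lambda)$, for every $n\ge2$.*

Formula (3.1) includes Witten diagrams with any number of derivative vertices. Its proof, in Appendix B.3, uses only Taylor coefficients at $g=0$.

It therefore also applies to a prescribed potential. Indeed, at order $g^m$, $m\ge2$, eq. (2.4) contains the $m$-th Taylor coefficient of $B$ with the nonzero factor $3-(m+1)\lambda$. So it determines $B$ as a formal series, and up to $O(\lambda)$ we may use the solution of $3Bp_\xi=v'|_{\lambda=0}$.

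### 3.2 Two and three hard legs

The frozen quadratic Lagrangian is $L_2=\Sigma z^{-2}[\zeta'^2+c_s^2(\nabla\zeta)^2]$, with modes $K_i=(1+c_sk_iz)e^{-c_sk_iz}$. The finite part of the boundary term $-2\Sigma z^{-2}K_1K_1'$ gives
$$k^3\mathcal F_2=-2M_1c_sk_1^3.\tag{3.2}$$

The frozen cubic Lagrangian is
$$L_3=z^{-1}\big[(2M_2+\tfrac43M_3)\zeta'^3+2M_2\zeta'(\nabla\zeta)^2\big].$$
With $e_3=k_1k_2k_3$, integration against the three modes gives
$$k^3\mathcal F_3=-12(2M_2+\tfrac43M_3)c_s^3\frac{e_3^2}{k^3}+4M_2c_s\sum_{\rm cyc}k_1^2\,\mathbf k_2\!\cdot\!\mathbf k_3\Big(\frac1k+\frac{k_2+k_3}{k^2}+\frac{2k_2k_3}{k^3}\Big).$$
By momentum conservation the cyclic sum equals $\mathcal G+6e_3^2/k^3$, where
$$\mathcal G=-\frac4k\sum_{i<j}k_i^2k_j^2+\frac2{k^2}\sum_{i\ne j}k_i^2k_j^3+\frac12\sum_ik_i^3.$$
Since $2M_2/M_1=c_s^{-2}-1$, we find $k^3\mathcal F_3=2M_1c_s\,\mathcal S$, with
$$\mathcal S=\Big(\frac1{c_s^2}-1\Big)\mathcal G+\Big(\frac1{c_s^2}-1-\frac{2M_2+\frac43M_3}\Sigma\Big)\frac{6e_3^2}{k^3}.\tag{3.3}$$

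### 3.3 How far the UV series reaches

Even at leading order in $\lambda$, adding up these coefficients need not reach a small sound speed. Take the DBI kinetic term [14], $p=1-\sqrt{1-2\xi}$, with a quadratic potential. Writing $\gamma=1/c_s=\sqrt{1+g^2}$, we have
$$B=\frac g\gamma,\qquad\mathcal F_2\propto1-\gamma^{-2},\qquad w^2=4e^{2(\gamma-1)}\frac{\gamma-1}{\gamma+1}.$$
As $\gamma$ decreases from 1 to 0, $w^2$ decreases monotonically to $-4/e^2$, and $\mathcal F_2$ blows up. The radius of convergence in $u$ is therefore at most $2/e$.

On the real axis, $w>2/e$ is equivalent to $\gamma\tanh\gamma>1$. This is the condition that defines the Laplace limit of Kepler's equation, $\gamma\simeq1.1997$. In this model the leading-order series diverges whenever $c_s<0.83$.

## 4 From the UV to the IR

### 4.1 Resummation at finite $\lambda$

Form the Borel transform of the CFT data,
$$\mathcal B_N(t)=\sum_{n\ge2}\frac{A_n\,t^n}{\Gamma(1+n\lambda)}.$$

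**Theorem 2.** *For each model $(p,B)$ there are $\theta>0$ and $0<\lambda_0\le\theta/\pi$ such that the following holds for every $N\geq2$ and every $0<\lambda<\lambda_0$ with $3/\lambda\notin\mathbb N$.*

1. *There are constants $C,K$ with $|A_n|\le CK^n\Gamma(1+n\lambda)$. Thus $\mathcal B_N$ converges near $t=0$.*
2. *$\mathcal B_N$ continues holomorphically to the sector $|\arg t|<\theta-\pi\lambda/2$, with polynomial growth in every smaller sector.*
3. *For every $u$ in this sector, and in particular on the whole physical ray,*
$$\psi_N=\Lambda^4k^3\int_0^\infty ds\,e^{-s}\,\mathcal B_N(us^\lambda).\tag{4.1}$$

Eq. (4.1) is exact in $\lambda$ and in all couplings. Its right-hand side uses only correlators of the UV fixed point.

The idea of the proof is that modes of momentum $k$ are exponentially insensitive to the background at large $kz$. If the deformation is switched off for $kz>T$, perturbation theory converges for $|u|\lesssim T^{-\lambda}$, and the error is exponentially small in $T$. Balancing these two facts gives the remainder bound needed for Borel summation. For linear Schrödinger operators, this kind of exponential locality is familiar from Simon's work [15]. Appendix A establishes it for all tree diagrams of (2.7), and Appendix B.2 completes the proof.

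The growth rate in Theorem 2 cannot be improved. Consider the family
$$p_h=p+h(g)\,\big[\xi-\tfrac12B(g)^2\big]^3.$$
Here $h$ belongs to the Banach space of bounded holomorphic functions on a fixed bounded neighborhood of $[0,1]$ that are real on the real axis. These models share their background and power spectrum.

**Proposition.** *Fix $\lambda$ as in Theorem 2, and take $N=3$. There is $K'>0$ such that, for a dense $G_\delta$ set of $h$, $|A_n|\ge K'^n\Gamma(1+n\lambda)$ for infinitely many $n$. The series (2.6) then has zero radius of convergence.*

The proof is in Appendix B.4. The divergence is invisible if one keeps only the leading power of $\lambda$ at each order, because $\Gamma(1+n\lambda)\to1$ at fixed $n$.

### 4.2 Final result in the slow-roll regime

Let $g_*=g(|u|)$ be the inflaton value at $-k\eta=1$.

**Theorem 3.** *For every $N\ge2$, uniformly along the physical ray,*
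$${\rm Re}\,\psi_N=\Lambda^4k^3\big[\mathcal F_N(g_*)+O(\lambda B(g_*)^2)\big].\tag{4.2}$$
*In particular, with all background quantities evaluated at $g_*$,*
$$\mathcal P_\zeta=\frac{1+O(\lambda)}{8\pi^2\Lambda^4M_1c_s},\qquad n_s-1=D\ln(M_1c_s)+O(\lambda^2).$$
*Let $a$ bound $(|M_2|+|M_3|)/|B|^2$ in a complex neighborhood of the flow. Then*
$$\frac{\langle\zeta_{\mathbf k_1}\zeta_{\mathbf k_2}\zeta_{\mathbf k_3}\rangle'}{\langle\zeta_{\mathbf k_1}\zeta_{-\mathbf k_1}\rangle'\langle\zeta_{\mathbf k_2}\zeta_{-\mathbf k_2}\rangle'}=\frac1{k_3^3}\Big[\mathcal S-\frac{n_s-1}2\sum_ik_i^3\Big]+O(\lambda a+\lambda^2).\tag{4.3}$$

The parameter $a$ need not be small. We display it to show that the local term is also under control when the derivative couplings are weak.

### 4.3 Comparison with bulk results

To first order in the derivative couplings, the two coefficients in (3.3) become $2XP_{XX}$ and $-\frac43X^2P_{XXX}$, and $n_s-1\simeq-2\beta'$. Eq. (4.3) then reduces to the main result of [1].

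At arbitrary $c_s$, the power spectrum agrees with [8], and $\mathcal S$ is the leading bispectrum of [9]. For $N=4$, the frozen contact and exchange diagrams are those underlying the trispectra of [11]. These shapes are known. What is new is that they follow, with controlled errors, from the exact resummation (4.1).

For an explicit example, take $\alpha>0$ and the warped DBI model
$$B=g(1-g),\qquad p=\frac{1-\sqrt{1-2f(g)\xi}}{f(g)},\qquad f=\frac\alpha{1+\alpha B^2}.\tag{4.4}$$
Here $g(w)=w/(1+w)$ and $p_\xi=1/c_s=\sqrt{1+\alpha B^2}$. The second coefficient in (3.3) vanishes. At leading order in $\lambda$,
$$n_s-1=2\lambda\frac{1-|u|}{1+|u|},\qquad\frac1{c_s^2}-1=\frac{\alpha|u|^2}{(1+|u|)^4},\qquad f_{\rm NL}^{\rm equil}=-\frac{35}{108}\Big(\frac1{c_s^2}-1\Big).$$
For $|u|>1$ and large $\alpha$, the tilt is red, the sound speed is small and the non-Gaussianity is large. Appendix B.1 shows that the exact formula (4.1) holds in this family for all nonresonant $\lambda<1/14$, **whatever the value of $\alpha$**.

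## 5 Summary and outlook

Correlators of the UV CFT determine the tree-level wavefunction of $P(X,\phi)$ inflation at any sound speed, multiplicity and scale. They do so through a Borel integral of a series that is generically divergent.

Metric fluctuations and loops remain to be included. In addition, Theorem 2 assumes that the beta function is analytic. If the potential is prescribed instead, the flow joining its extrema may contain a term $z^{3-\lambda}$. This is a condensate, which the perturbative background omits; see [16] for a related discussion. For the exactly cubic potential (2.5) we prove Theorems 1 and 3, but we do not claim Theorem 2. Including the condensate in (4.1) is a natural next step.

## A Tree diagrams on a general background

### A.1 Bounds on the classical solution

Set $k=1$. Expanded in $\zeta$, the Lagrangian (2.7) has the form
$$L=\sum_{j\ge0,\ l+2m\ge2}\mu_{jlm}(z)\,z^{l+2m-4}\,\zeta^j\zeta'^l\,[(\nabla\zeta)^2]^m.\tag{A.1}$$
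Only the finitely many terms with $j+l+2m\le N$ matter. We call measurable coefficients $\mu$ *admissible* if, for some constants $C,\delta>0$ and some positive weight $\rho$,
$$\rho(1)=1,\qquad|z\rho'|\le\tfrac12\rho,\qquad|\mu_{jlm}|\le C\rho,\qquad{\rm Re}\,\mu_{020},\ {\rm Re}\,\mu_{001}\ge\delta\rho.$$
Admissible coefficients form a convex set, since the weights can be combined convexly too. The weight lies between $z^{1/2}$ and $z^{-1/2}$, and $r=\rho/z^2$ satisfies
$$r(s)\le r(z)\,(z/s)^{3/2}\qquad(s\ge z).\tag{A.2}$$

We generate tree diagrams by the perturbiner expansion [17],
$$\zeta=\sum_I\epsilon_I\,e^{i\mathbf k_I\cdot\mathbf x}f_I(z),\qquad\epsilon_I=\prod_{i\in I}\epsilon_i,\qquad\epsilon_i^2=0.$$
The sum is over nonempty proper subsets. We impose $f_I(0)=1$ for singletons and $f_I(0)=0$ otherwise, and call the boundary value $\zeta_0$. Each $f_I$ obeys
$$\big[r(\hat af'+U)\big]'=r\,(q^2\hat cf+S),\tag{A.3}$$
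where $q=|\mathbf k_I|>0$, $\hat a=\mu_{020}/\rho$ and $\hat c=\mu_{001}/\rho$. The sources $U,S$ are built from smaller subsets.

Write $f=\bar O(z^m)$ if $|f|\le C_\omega z^me^{-\omega z}$ for every $0\le\omega<\omega_0$. This notation absorbs powers of $1+z$.

**Lemma 1.** *Let $\omega_0$ be small enough, depending on $C,\delta,q$. If $U=\bar O(z)$ and $S=\bar O(1)$, then (A.3) has a unique solution with given $f(0)$ such that $f=\bar O(1)$ and $f'=\bar O(z)$. The bounds depend only on $C,\delta,q$ and the bounds on the data.*

*Proof.* Subtract $f(0)$ times a smooth compactly supported function equal to 1 near $z=0$. This preserves the bounds on the sources, so we may assume $f(0)=0$.

Let $\mathcal H$ be the Hilbert space with norm $\|h\|^2=\int r(|h'|^2+|h|^2)$. Since $r$ is decreasing and not integrable at 0, the Cauchy–Schwarz inequality gives
$$h(0)=0,\qquad|h(z)|\le\|h\|\,(z/r)^{1/2}.\tag{A.4}$$
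For $f=e^{-\omega z}h$, the weak form of (A.3) is
$$\int r\big[\hat a(h'-\omega h)(\bar\varphi'+\omega\bar\varphi)+q^2\hat ch\bar\varphi\big]=-\int re^{\omega z}\big[U(\bar\varphi'+\omega\bar\varphi)+S\bar\varphi\big].$$
At $\varphi=h$, the real part of the left side is at least $[\delta\min(1,q^2)-O(\omega)]\|h\|^2$. The right side is a bounded functional on $\mathcal H$. At large $z$ this follows from the decay of the sources. Near zero it follows from $\int_0^1rz^2<\infty$ and $\int_0^1(zr)^{1/2}<\infty$.

The Lax–Milgram theorem gives a unique $h\in\mathcal H$. Uniqueness at $\omega=0$ shows that $f$ is independent of $\omega$, and (A.4) gives $f=\bar O(1)$.

By (A.3), the flux $Y=r(\hat af'+U)$ has a limit at infinity. This limit is zero because $f\in\mathcal H$. Hence (A.2) gives
$$|Y(z)|\le C_\omega e^{-\omega z}\int_z^\infty r\le2C_\omega e^{-\omega z}\,zr(z),$$
so $f'=\bar O(z)$. The difference of two solutions with these bounds lies in $\mathcal H$, which proves uniqueness. ∎

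When $\zeta'=O(z)$, a monomial in (A.1) is $O(rz^{2(l+m-1)})$ near zero. All monomials have $l+m\ge2$ except those with $(l,m)=(0,1)$, which do not contribute to $U$. Thus $U=\bar O(z)$ and $S=\bar O(1)$, and Lemma 1 applies to every $f_I$ by induction on $|I|$.

The same counting gives $L-L_{\rm loc}=O(\rho)$ near zero, where
$$L_{\rm loc}=z^{-2}\sum_j\mu_{j01}(z)\,\zeta_0^j(\nabla\zeta_0)^2.$$
Therefore the on-shell integral
$$W[\mu]=\int_0^\infty dz\,\big[L-\mathbf 1_{z<1}L_{\rm loc}\big]_{\epsilon_1\cdots\epsilon_N}$$
converges and is uniformly bounded. It is homogeneous of degree one in $\mu$.

### A.2 Dependence on the background

If $\mu/\rho\in L^\infty$ depends holomorphically on a parameter, with $\rho$ fixed, then so do $f_I$ and $W$. This follows by applying Lemma 1 to difference quotients.

**Lemma 2.** *For admissible $\mu$ and $\tilde\mu$, possibly with different weights, and $\omega<\omega_0$,*
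$$\big|W[\tilde\mu]-W[\mu]\big|\le C_\omega\int_0^\infty dz\,e^{-\omega z}\max_{jlm}|\tilde\mu_{jlm}-\mu_{jlm}|.\tag{A.5}$$

*Proof.* The coefficients $\mu_s=(1-s)\mu+s\tilde\mu$ are uniformly admissible. Near any $s\in(0,1)$ their weights are comparable, so $W[\mu_s]$ is differentiable there.

The variation of the solution drops out by the field equation. Its boundary term is $O(zr)\,O(z^2)$, which vanishes at $z=0$. Thus $dW/ds$ is the integral defining $W$, with coefficients $\tilde\mu-\mu$, evaluated on the solution at $s$. The counting in A.1 bounds it by the right side of (A.5).

It remains to check continuity at $s=0,1$. The functions $f_I$ and their fluxes are locally bounded and Lipschitz on $(0,\infty)$, uniformly in $s$. By induction on $|I|$, each subsequential limit solves the endpoint problem, whose solution is unique. Dominated convergence then applies to $W$. ∎

Both lemmas have a *formal version*. Let $\mu$ be a power series in $u$ whose constant term is admissible, and whose other terms are bounded by $\rho$ times polynomials in $z$. At each order one solves (A.3), with the higher terms included in $U$ and $S$. The same proofs give (A.5) for the coefficient of $u^n$, with an $n$-dependent constant and the maximum also taken over orders up to $n$.

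### A.3 Matching to Witten diagrams

We show that the formal expansion of $F_N$ in $u$ is the CFT series (2.6).

Solve for $\zeta$ formally in $u$, and put $\phi=\Lambda^2g(uz^\lambda e^{\lambda\zeta})/\lambda$. This field solves the original field equation. Its zero-momentum part consists of pure powers, its other parts decay, and its $z^\lambda$ coefficient is $J=\bar\phi e^{\lambda\zeta_0}$. These conditions fix the solution at each order, so it is the solution that defines the CFT in Sec. 2.3.

Let $\Pi=\partial L/\partial\zeta'$ and $w_0=uz^\lambda e^{\lambda\zeta_0}$. At each order in $u$, the field equation and the counting in A.1, with $\rho=z^{2\lambda}$, give
$$\Pi'=z^{2\lambda-2}\times(\text{polynomial in }z^\lambda)+O(z^{2\lambda}),$$
$$\Pi=2\Sigma(w_0)\frac{\zeta'}{z^2}+2M_2(w_0)\frac{(\nabla\zeta_0)^2}z+O(z^{1+2\lambda}).$$
By the first relation, $\Pi$ consists of powers $z^{n\lambda-1}$, a constant $\Pi_*$, and $O(z^{1+2\lambda})$. The variation of the finite part of the action is therefore $-\Lambda^4\int\Pi_*\,\delta\zeta_0$.

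Since $2\Sigma(w)=w^2+O(w^3)$, the second relation shows that $\zeta-\zeta_0$ consists of powers $z^{2+n\lambda}$ and $z^{3-2\lambda+n\lambda}$, $n\ge0$, up to $O(z^4)$. The coefficient of $z^{3-2\lambda}$ is $\Pi_*/[(3-2\lambda)u^2e^{2\lambda\zeta_0}]$. As $3/\lambda\notin\mathbb N$, only this term contributes to $z^{3-\lambda}$ in $\phi$. Thus
$$-\frac{\delta\ln Z}{\delta J}=\frac{\Lambda^4\Pi_*}{\lambda J}.$$
Because $\delta J=\lambda J\,\delta\zeta_0$, the two generating functions have the same variation. This proves the claim.

## B Proofs of the resummation formulas

### B.1 The background at complex coupling

The equation $dg/d\ln w=B(g)$ has a real solution in $[0,1]$, and $B$ is holomorphic near this interval. For small $\theta$, the solution therefore extends to the whole sector $|\arg w|<\theta$, staying within $O(\theta)$ of $[0,1]$. Since $d\ln b/d\ln w=B'$, the function $b$ has no zeros there, and $|\arg b|\le\theta\sup|B'|$.

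The coefficients in (A.1) are linear combinations of $D^jM_n(uz^\lambda)$. Each $M_n$ contains a factor $B^2$, and $D=\lambda B\,d/dg$. Hence
$$\mu_{jlm}=\lambda^j\,b(uz^\lambda)^2\,H_{jlm}\big(g(uz^\lambda)\big),\tag{B.1}$$
with bounded holomorphic $H_{jlm}$ independent of $\lambda$. In particular $H_{001}=p_\xi/2$ and $H_{020}=\sigma/2$.

Choose $\theta$ so small that the arguments of $\mu_{001}/b(u)^2$ and $\mu_{020}/b(u)^2$ stay in a closed subinterval of $(-\pi/2,\pi/2)$. Set
$$\lambda_0=\min\Big(\frac\theta\pi,\ \frac1{4\sup|B'|}\Big).$$
For $\lambda<\lambda_0$, the coefficients $\mu/b(u)^2$ are admissible with $\rho=|b(uz^\lambda)/b(u)|^2$, uniformly in $u$ and $\lambda$. The weights at nearby $u$ are comparable. So $W(u):=W[\mu]$ is holomorphic in the sector and is $O(|b(u)|^2)$.

In the example (4.4), $b=w/(1+w)^2$. For $\theta<\pi/4$ we have $|B'|\le1$ and $|\arg b|\le\theta$. Also $\gamma=\sqrt{1+\alpha b^2}$ satisfies $|\gamma|\ge1$ and $|\arg\gamma|\le\theta$, and the $H_{jlm}$ are polynomials in $g$ and $\gamma^{\pm1}$. Since $p_\xi=\gamma$ and $\sigma=\gamma^3$, the arguments in question are at most $7\theta$. Any $\theta<\pi/14$ works, for every $\alpha$.

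We now restore the subtracted term. The coefficient of $\epsilon_1\cdots\epsilon_N$ in $L_{\rm loc}$ is
$$\Big(\sum_ik_i^2\Big)z^{-2}D^{N-2}M_1(uz^\lambda).$$
Let $\ell_0(u)$ be the finite part of its integral over $(0,1)$, and $\ell_\infty(u)$ its integral over $(1,\infty)$. Both are holomorphic in the sector, and $\ell_\infty$ is bounded. Termwise integration divides the coefficient of $u^n$ by $n\lambda-1\ne0$, so $\ell_0$ is also holomorphic near $u=0$.

For $u>0$, rescaling $z$ shows that $\ell_0+\ell_\infty=C_Nu^{1/\lambda}$ with $C_N$ real. By holomorphy, throughout the sector,
$$F_N=W+\ell_0=W-\ell_\infty+C_Nu^{1/\lambda}.\tag{B.2}$$
Thus $F_N$ grows at most polynomially. On the physical ray the last term is purely imaginary.

### B.2 Proof of Theorem 2

Write $\mu/u^2=z^{2\lambda}m(uz^\lambda)$, where $m$ is holomorphic near zero and $m_{020}(0)=m_{001}(0)=1/2$. For $T=1,2,\dots$, replace $m(uz^\lambda)$ by $m(0)$ when $z>T$. Call the resulting on-shell integral $W_T(u)$.

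For small $R$, these truncated coefficients are uniformly admissible on the disc $|u|\le R_T:=RT^{-\lambda}$, with $\rho=z^{2\lambda}$. So $W_T$ is holomorphic there. Put $d_T=W_T-W_{T-1}$, with $W_0=0$. For some $\omega>0$, Lemma 2 gives
$$|d_T|\le Ce^{-\omega T},\qquad|W/u^2-W_T|\le Ce^{-\omega T}.\tag{B.3}$$
The first bound holds on the disc, and the second on its intersection with the sector.

By the formal version of Lemma 2, the Taylor coefficients of $W_T$ tend to the formal coefficients of $W/u^2$. Let $\mathcal T_M$ retain the powers below $u^M$. For $u$ in the sector with $|u|\le R/2$, let $T_*$ be the largest integer with $2|u|\le R_{T_*}$. Then
$$\frac W{u^2}-\mathcal T_M\frac W{u^2}=\Big(\frac W{u^2}-W_{T_*}\Big)+\sum_{T\le T_*}(d_T-\mathcal T_Md_T)-\sum_{T>T_*}\mathcal T_Md_T.$$

Cauchy's inequality bounds the $n$-th coefficient of $d_T$ by $Ce^{-\omega T}R_T^{-n}$. Each term in either sum is therefore at most $2Ce^{-\omega T}(2|u|/R_T)^M$. For the second sum we used $2|u|/R_T>1$. The first bracket obeys a bound of the same form with $T=T_*+1$. Moreover,
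$$\sum_{T\ge1}e^{-\omega T}T^{M\lambda}\le e^\omega\omega^{-1-M\lambda}\,\Gamma(1+M\lambda).$$
Adding the convergent series $\ell_0$ and using A.3, we obtain
$$\Big|F_N(u)-\sum_{n<M}A_nu^n\Big|\le CK^M\Gamma(1+M\lambda)|u|^M\tag{B.4}$$
for all $M$ and all small $u$ in the sector. This implies statement 1.

We now use Watson's theorem in the following form [18]. Suppose that $F_N$ is holomorphic in $|\arg u|<\theta$, with $\theta>\pi\lambda/2$, and obeys (B.4) near zero. Then its Borel transform continues to $|\arg t|<\theta-\pi\lambda/2$ as
$$\mathcal B_N(t)=\frac1{2\pi i}\int\frac{ds}s\,e^sF_N(ts^{-\lambda}),$$
and $F_N(u)=\int_0^\infty e^{-s}\mathcal B_N(us^\lambda)\,ds$ for small $u>0$. The contour consists of the rays $\arg s=\pm(\pi/2+\varepsilon)$, $|s|\ge1$, joined by an arc through $s=1$.

By (B.2), $F_N$ grows polynomially, so this integral shows that $\mathcal B_N$ does too. That is statement 2. The integral (4.1) therefore converges and is holomorphic in the whole smaller sector, and the identity theorem gives statement 3. This sector contains the physical ray because $\pi\lambda<\theta$. ∎

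### B.3 Proofs of Theorems 1 and 3

Let $\mu^0$ be the frozen coefficients: $\mu^0_{0lm}=\mu_{0lm}(1)$, and $\mu^0_{jlm}=0$ for $j>0$. After division by $b(u)^2$ they are admissible with $\rho=1$. By (B.1),
$$|\mu-\mu^0|\le C\lambda|b(u)|^2(1+|\ln z|)(z^{1/2}+z^{-1/2}).$$
The right side is integrable against $e^{-\omega z}$ on $(0,\infty)$, and against $z^{-2}$ on $(1,\infty)$. Lemma 2 and (B.2) give
$$F_N(u)-C_Nu^{1/\lambda}=\mathcal F_N(g(u))+O(\lambda|b(u)|^2)$$
uniformly in the sector.

The function $\mathcal F_N/B^2$ is holomorphic near $[0,1]$. On the physical ray, replacing $u$ by $|u|$ therefore costs another $O(\lambda|b|^2)$. This proves (4.2). Cauchy's inequality in $\ln u$ shows that applying $D$ to the error gains a factor $\lambda$, which gives the formula for $n_s$.

For (4.3), note that $F_3-C_3u^{1/\lambda}$ is linear in the cubic coefficients. Relative to $b^2$, those with $j=0$ have size $a$ and those with $j=1$ have size $\lambda$. In both cases $z\partial_z$ gains a factor $\lambda$. Rescale each group to unit size, freeze it at $z=1$, and apply the preceding argument. The errors are $O(\lambda a)$ and $O(\lambda^2)$.

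The $j=0$ group gives (3.3). The $j=1$ vertex is $z^{-2}\zeta[D\Sigma\,\zeta'^2+DM_1(\nabla\zeta)^2]$. Up to the stated errors it equals $(n_s-1)\zeta L_2$. On shell, $\zeta L_2$ integrates to the boundary term $-\Sigma\zeta^2\zeta'/2z^2$, whose finite part contributes $-M_1c_s\sum_ik_i^3$. Substitution in (2.3) gives (4.3), proving Theorem 3.

For Theorem 1, use the formal version of Lemma 2. At order $u^n$, the coefficients $\mu$ are constants times $\lambda^jz^{n\lambda}$. They differ from the frozen ones by at most $C_n\lambda(1+|\ln z|)(1+z)^n$. The factor $1/(n\lambda-1)$ in $\ell_0$ differs from its frozen value by $O(\lambda)$. Hence $A_n$ is the $n$-th Taylor coefficient of $\mathcal F_N(g(u))$, up to $O(\lambda)$. The substitution $du/u=dg/B$ turns this coefficient into the residue in (3.1).

Finally, use induction on $N$ in (2.2). A partition with $|\pi|<N$ blocks contributes $O(\lambda^{N-|\pi|})$ to $A_n$. The partition into singletons then gives (3.1). ∎

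### B.4 Proof of the Proposition

The function $h$ leaves $v$, $M_1$ and $M_2$ unchanged, and shifts $M_3$ by $\frac34B^6h$. So $\delta A_n(h)=A_n(h)-A_n(0)$ is a continuous linear functional. For $h=g^{n-6}$, $n\ge6$, the shift begins at order $u^n$, and
$$\delta A_n(g^{n-6})=6\int_0^\infty dz\,z^{n\lambda-1}f_1'f_2'f_3'.$$
Here $f_i\propto(k_iz)^\nu K_\nu(k_iz)$ are the CFT modes, with $K_\nu$ the modified Bessel function and $\nu=\frac32-\lambda$.

Each $f_i'$ is negative, and $|f_i'|\ge c\,z^{1-\lambda}e^{-k_iz}$ for $z\ge1$. Since $\sum_ik_i=1$,
$$|\delta A_n(g^{n-6})|\ge c'\big[\Gamma(1+n\lambda)-1\big].$$
Choose $K'$ with $K'\sup|g|<1$ on the given neighborhood. The functionals $\delta A_n/[K'^n\Gamma(1+n\lambda)]$ then have unbounded norms. By the Banach–Steinhaus theorem, the set of $h$ at which they stay bounded is meagre. The set where $A_n(h)/[K'^n\Gamma(1+n\lambda)]$ stays bounded is either empty or a translate of that set. ∎

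## C The cubic potential with large derivative couplings

Ref. [1] expected the flow between the extrema of (2.5) to disappear at large $\alpha_m$. We show that it exists for small $\lambda$, and that Theorem 3 holds on it. We only assume that $p(\xi)$ is analytic with $\sigma>0$ for $0\le B\le B_1$, where $B_1p_\xi(B_1^2/2)>1/4$. Any polynomial $p$ in (2.5) with nonnegative coefficients qualifies.

The background equations are
$$\dot g=-\lambda B,\qquad\sigma\dot B+3Bp_\xi=v'.$$
Follow the unstable manifold of the saddle $(g,B)=(1,0)$ into $B>0$, and set $y=\sigma\dot B/B$. The second equation and its time derivative give
$$(3p_\xi+y)B=v'(g),\qquad\dot y=-3y-\frac{y^2}\sigma-\lambda v''(g).\tag{C.1}$$
In the far past, $y$ tends to the positive root of $y^2+3y=\lambda(3-\lambda)$, which is less than $\lambda$. Since $|v''|\le3$ on $[0,1]$, the interval $|y|\le2\lambda$ is forward invariant for small $\lambda$.

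Hence $B$ stays positive. The first relation in (C.1) prevents $B$ from reaching $B_1$, and prevents $g$ from reaching 0 in finite time. It also makes $B$ comparable to $v'(g)$, so $g$ decreases monotonically to 0.

Differentiating again gives $\ddot y=-[3+O(\lambda)]\dot y+O(\lambda^2)$. As $\dot y$ vanishes in the far past, $\dot y=O(\lambda^2)$. Gronwall's inequality along imaginary time extends the solution and both estimates to $|{\rm Im}\,t|\le2$. This strip contains the rotated contour.

With $D=-d/dt$, we thus have $\arg B=O(\lambda)$, $D\ln B=O(\lambda)$ and $D^2\ln B=O(\lambda^2)$ in the strip. On the contour, Cauchy's inequality gives $D^jM_n=O(\lambda|B|^2)$ for all $j\ge1$. The coefficients are therefore admissible and obey the freezing estimates of B.3.

Finally, the integral of $L_{\rm loc}$ can be rotated back to real time, where it is purely imaginary. So ${\rm Re}\,F_N={\rm Re}(W-\ell_\infty)$, and (4.2) and (4.3) follow as before, with $n_s-1$ in (4.3) standing for $D\ln(M_1c_s)$ on this solution.
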